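\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Sq}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Linear classifications of $C_p(X)$ and $C_p^*(X)$]{The linear classifications of $C_p(X)$ and $C_p^*(X)$ for metrizable spaces are incomparable}
\author{Claude}
\date{Autonomous unpublished manuscript}

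\begin{abstract}
We show that a linear homeomorphism between the spaces $C_p^*(X)$ and $C_p^*(Y)$ of bounded continuous functions with the pointwise topology does not force $C_p(X)$ and $C_p(Y)$ to be linearly homeomorphic, even when $X$ and $Y$ are separable and metrizable. In fact, there are continuum many $\sigma$-compact subsets of the plane with isomorphic spaces $C_p^*$ and pairwise nonisomorphic spaces $C_p$. There are also zero-dimensional examples. For Polish spaces we prove a positive result: if $C_p^*(X)$ and $C_p^*(Y)$ are isomorphic, then so are $C_p(X\times\mathbb S)$ and $C_p(Y\times\mathbb S)$, where $\mathbb S$ is a convergent sequence.
\end{abstract}

\maketitle

\section*{Introduction}

The linear classification of function spaces is one of the main themes of $C_p$-theory. For a Tychonoff space $X$, let $C_p(X)$ be the space of continuous real functions on $X$ with the topology of pointwise convergence, and let $C_p^*(X)$ be its subspace of bounded functions. Spaces $X$ and $Y$ are \emph{$\ell$-equivalent} if $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic, and \emph{$\ell^*$-equivalent} if $C_p^*(X)$ and $C_p^*(Y)$ are. These relations are also called $l_p$- and $l_p^*$-equivalence. They share many invariants. For example, both preserve compactness and pseudocompactness (see \cite{BMT}), and Baars, de Groot and Pelant \cite{BGP} proved that both preserve complete metrizability among metrizable spaces. The monographs \cite{BG,vM} contain the general theory.

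The two relations are nevertheless different. In 1993 Baars, de Groot, van Mill and Pelant \cite{BGMP} found countable locally compact metrizable spaces which are $\ell$-equivalent but not $\ell^*$-equivalent. Their example leaves the converse problem: \emph{are $\ell^*$-equivalent metrizable spaces necessarily $\ell$-equivalent?} To our knowledge, this has remained undecided. Our first main result gives a negative answer. Throughout, $\Sq=\N\cup\{\infty\}$ is the one-point compactification of $\N=\{1,2,\ldots\}$.

\begin{thmx}\label{thm:A}
There is a family $\{X_A: A\subseteq\N\}$ of $\sigma$-compact subsets of the plane such that, for all distinct $A,B\subseteq\N$,
\begin{enumerate}[(i)]
\item $X_A$ and $X_B$ are $\ell^*$-equivalent;
\item $X_A$ and $X_B$ are not $\ell$-equivalent, and neither are $X_A\times\Sq$ and $X_B\times\Sq$.
\end{enumerate}
There is also a family of zero-dimensional separable metrizable spaces satisfying \textup{(i)} and \textup{(ii)}.
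\end{thmx}

Together with \cite{BGMP}, this shows that neither classification of separable metrizable spaces refines the other. The construction depends on the failure of Prokhorov's theorem for the rationals, which was discovered by Preiss \cite{Preiss}. Our second main result shows that no pair of Polish spaces can satisfy both (i) and (ii). We call $E$ a \emph{factor} of $F$ if $E$ is linearly homeomorphic to a complemented subspace of $F$.

\begin{thmx}\label{thm:B}
Let $X$ and $Y$ be Polish spaces.
\begin{enumerate}[(i)]
\item If $C_p^*(X)$ is a factor of $C_p^*(Y)$, then $C_p(X)$ is a factor of $C_p(Y\times\Sq)$.
\item If $X$ and $Y$ are $\ell^*$-equivalent, then $X\times\Sq$ and $Y\times\Sq$ are $\ell$-equivalent.
\end{enumerate}
\end{thmx}

In particular, the problem has a positive answer for those Polish spaces which are $\ell$-equivalent to their product with $\Sq$.

We next compare these theorems with earlier work. For metrizable spaces, the differences found since \cite{BGMP} point in the same direction as the original example. Thus Baars \cite{B21,B23} obtained properties of the scattered height which are preserved by $\ell^*$-equivalence but not by $\ell$-equivalence.

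More is known without metrizability. Marciszewski and van Mill \cite{MvM} constructed countable spaces for which the spaces $C_p^*$ are homeomorphic and the spaces $C_p$ are not. A linear example can be read off from work on the Josefson--Nissenzweig property. Let $N$ be the countable space with one nonisolated point determined by the density filter. By \cite{BKS} and \cite[Example 4.2]{KMSZ} (see also \cite{MS}), $C_p(\Sq)$ is a factor of $C_p^*(N)$ but not of $C_p(N)$. Since $C_p(\Sq)$ is isomorphic to its square, $N$ and $N\oplus\Sq$ are $\ell^*$-equivalent but not $\ell$-equivalent. This is the closest predecessor of Theorem~\ref{thm:A}, and it too rests on averaging over finite sets. However, $C_p(\Sq)$ is a factor of both $C_p(X)$ and $C_p^*(X)$ for every nondiscrete metrizable $X$, so a different obstruction is needed in our setting.

Section~\ref{sec:prelim} contains notation and the classical facts we use. Theorem~\ref{thm:A} is proved in Section~\ref{sec:examples} and Theorem~\ref{thm:B} in Section~\ref{sec:polish}. Section~\ref{sec:problems} lists the cases we leave open.

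\section{Preliminaries}\label{sec:prelim}

From now on, the spaces on which functions are defined are separable and metrizable, and $d$ denotes a compatible metric. We write $\norm f\in[0,\infty]$ for the supremum norm and put $C_p(\emptyset)=\{0\}$. An \emph{operator} is a linear map between linear subspaces of $C_p$-spaces which is continuous for the pointwise topologies. Its norm is $\norm T=\sup\{\norm{Tf}:\norm f\le1\}\in[0,\infty]$. By the closed graph theorem, every operator $C_p^*(X)\to C_p^*(Y)$ has finite norm. The symbol $\cong$ stands for linear homeomorphism. Thus $E$ is a factor of $F$ exactly when there are operators $P:E\to F$ and $Q:F\to E$ with $QP=\Id$.

A linear map $T$ is an operator provided each value $Tf(y)$ is a fixed finite linear combination of values of $f$. Conversely, if $T$ is an operator from $C_p(X)$ or $C_p^*(X)$ to $C_p(Y)$, then for each $y\in Y$ there is a unique finitely supported signed measure $T_y$ on $X$ with
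\[
Tf(y)=\sum_{x\in X}T_y(x)f(x).
\]
Moreover, $\norm T=\sup_y|T_y|(X)$. If $T$ and $U$ act between $C_p(X)$ and $C_p(Y)$, or between $C_p^*(X)$ and $C_p^*(Y)$, and $UT=\Id$, then uniqueness gives
\begin{equation}\label{eq:diag}
\sum_{y\in Y}U_x(y)T_y(x)=1,\qquad x\in X.
\end{equation}

We use three classical results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:D} (Dugundji \cite{Dug}; see \cite{vM}.) If $F\subseteq X$ is closed, there is an operator $e:C_p(F)\to C_p(X)$ with $\norm e\le 1$ and $(ef)|_F=f$ for all $f$.
\item\label{F:A} (Arhangel'ski\u{\i} \cite{Ar}; see \cite{BG,vM}.) If $T:C_p(X)\to C_p(Y)$ is an operator and $K\subseteq Y$ is compact, then $\bigcup_{y\in K}\supp T_y$ has compact closure in $X$. By the uniform boundedness principle, $T$ is therefore continuous for the topologies of uniform convergence on compact sets.
\item\label{F:P} (Prokhorov; see \cite[Theorem 8.6.2]{Bog}.) Suppose that finite signed Borel measures $\mu_j$ on a Polish space $X$ converge to a measure on every bounded continuous function. Then for each $\ep>0$ there is a compact $C\subseteq X$ with $|\mu_j|(X\setminus C)\le\ep$ for all $j$.
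\end{enumerate}

The next lemma is a form of the decomposition argument of Pestov \cite{Pestov}. We include the proof.

\begin{lemma}\label{lem:pieces}
Let $T:C_p^*(X)\to C_p(Y)$ and $U:C_p^*(Y)\to C_p(X)$ be operators. Then the set
\[
\{(x,y)\in X\times Y: U_x(y)T_y(x)\neq0\}
\]
is covered by the graphs of countably many homeomorphisms, each mapping a closed subset of $X$ onto a closed subset of $Y$.
\end{lemma}

\begin{proof}
If $V\subseteq X$ is open, then so is $\{y:\supp T_y\cap V\ne\emptyset\}$. Indeed, this set is the union of the sets $\{Tf\neq0\}$ over all $f\in C_p^*(X)$ vanishing off $V$. It follows that $\{y:|\supp T_y|\le n\}$ is closed for every $n$.

Let $V_1,\ldots,V_n$ be pairwise disjoint members of a countable base of $X$. The set of those $y$ for which $\supp T_y$ has at most $n$ points and meets each $V_i$ is an $F_\sigma$ set. On this set, the unique point of $\supp T_y\cap V_i$ depends continuously on $y$, by the first paragraph. Hence $\{(x,y):T_y(x)\ne0\}$ is covered by the graphs of countably many continuous maps $\tau:F'\to X$ with $F'\subseteq Y$ closed. In the same way, $\{(x,y):U_x(y)\neq0\}$ is covered by the graphs of countably many continuous maps $\sigma:F\to Y$ with $F\subseteq X$ closed.

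For each pair $\sigma,\tau$, the intersection of the two graphs is the graph of a homeomorphism between the closed sets
\[
\{x\in F:\sigma(x)\in F',\ \tau\sigma(x)=x\}\quad\text{and}\quad\{y\in F':\tau(y)\in F,\ \sigma\tau(y)=y\}.\qedhere
\]
\end{proof}

\section{The counterexamples}\label{sec:examples}

In this section we prove Theorem~\ref{thm:A}. We attach small copies of countably many mutually incomparable spaces to the rationals, in such a way that no compact set meets a copy of each of them. By \ref{F:A}, this feature is visible in $C_p$. On the other hand, suitable averages of a bounded function over the copies behave as if the copies converged to a single point, so the feature is invisible in $C_p^*$.

\subsection{A family of measures on the rationals}

We identify the Cantor set $2^\N$ with the power set of $\N$ and denote by $D$ its subspace consisting of the finite sets. Thus $D$ is homeomorphic to the rationals. For $l,m\in\N$, the set
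\[
G_{l,m}=\{t\in2^\N: |t|>l\text{ and }|t\cap\{1,\ldots,l\}|\ge m\}
\]
is open. We regard measures on $D$ also as measures on $2^\N$, and call a finite positive measure $\nu$ on $D$ \emph{admissible} if $\nu(G_{l,m})\le2^{-m}$ for all $l,m$. If $o\in D$ denotes the empty set, then $\delta_o$ is admissible.

The following lemma adapts the proof of Preiss's theorem \cite{Preiss}, in the form given in \cite[439S]{Fremlin}.

\begin{lemma}\label{lem:measures}
\begin{enumerate}[(a)]
\item Let $\ep>0$, let $\mu_j$ be admissible probability measures, and let $W_j\subseteq D$ satisfy $\mu_j(W_j)\ge\ep$ for $j\in\N$. Then there are $j_1<j_2<\cdots$ and points $t_r\in W_{j_r}$ which converge to a point of $D$.
\item For every compact $C\subseteq D$ there is an admissible probability measure whose support is finite and disjoint from $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Passing to a subsequence, assume that the restrictions $\mu_j|_{W_j}$ converge weak$^*$ to a measure $\mu$ on $2^\N$. Then $\mu(2^\N)\ge\ep$, and $\mu(G)\le\liminf_j\mu_j(G\cap W_j)$ for open $G$. In particular, $\mu(G_{l,m})\le2^{-m}$. For fixed $m$, the sets $G_{l,m}\setminus D$ increase to $2^\N\setminus D$ as $l\to\infty$. Hence $\mu(2^\N\setminus D)\le2^{-m}$ for all $m$, so $\mu$ is concentrated on $D$. Pick $t\in D$ with $\mu(\{t\})>0$. Every neighbourhood of $t$ meets $W_j$ for all large $j$, and the assertion follows.

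(b) Order pointwise the set $\mathcal M$ of admissible measures $\mu$ with $\mu(C)=0$ and $\mu(D)\le2$. All these conditions can be tested on finite subsets of $D$, so $\mathcal M$ contains the supremum of each of its chains. Let $\mu$ be a maximal element, and suppose that $\mu(D)<2$.

Choose $l_1<l_2<\cdots$ in $\N$ with $\mu(\{t:|t|>l_m\})\le2^{-m-1}$. The sets $\{l_1,\ldots,l_r\}$ converge to a point outside $D$ as $r\to\infty$, so one of them, say $s=\{l_1,\ldots,l_r\}$, is not in $C$. If $s\in G_{l,m}$, then $m\le r$ and $l_m\le l$, and therefore $\mu(G_{l,m})\le2^{-m-1}$. Consequently,
\[
\mu+\min\{2^{-r-1},\,2-\mu(D)\}\,\delta_s\in\mathcal M,
\]
which contradicts maximality. Thus $\mu(D)=2$. Take a finite $Z\subseteq D\setminus C$ with $\mu(Z)\ge1$. The measure $\mu|_Z/\mu(Z)$ is as required.
\end{proof}

There are only countably many finite subsets of $D$. By Lemma~\ref{lem:measures}(b), we can therefore fix admissible probability measures $\nu_n$, $n\in\N$, with finite supports $Z_n$ such that
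\begin{equation}\label{eq:miss}
\text{every compact subset of $D$ is disjoint from some $Z_n$.}
\end{equation}

\subsection{Construction of the spaces}

Call a family $\{M_\gamma:\gamma\in\N^2\}$ of nonempty spaces \emph{independent} if no $M_\gamma$ is a countable union of closed subsets each of which embeds into some $M_{\gamma'}$ with $\gamma'\neq\gamma$.

\begin{lemma}\label{lem:independent}
There is an independent family of plane continua, and there is an independent family of subsets of the Cantor set.
\end{lemma}

\begin{proof}
Anderson and Choquet \cite{AC} constructed a nondegenerate plane continuum $M$ in which no two distinct nondegenerate subcontinua are homeomorphic. Recall that every nonempty open subset of a nondegenerate continuum contains a nondegenerate continuum. Hence we may choose pairwise disjoint nondegenerate continua $M_\gamma\subseteq M$. If $M_\gamma$ is a countable union of closed sets, then one of these sets has nonempty interior in $M_\gamma$, so it contains a nondegenerate continuum. This set does not embed into any other $M_{\gamma'}$.

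The second family comes from a classical diagonal argument. Enumerate the homeomorphisms between $G_\delta$ subsets of $2^\N$ as $\{g_\eta:\eta<\mathfrak c\}$. Recursively choose distinct points $p_\xi\in2^\N$, $\xi<\mathfrak c$, so that $p_\xi$ differs from all points $g_\eta(p_\zeta)$ and $g_\eta^{-1}(p_\zeta)$ with $\eta,\zeta<\xi$. Split $\{p_\xi:\xi<\mathfrak c\}$ into disjoint sets $M_\gamma$ of cardinality $\mathfrak c$.

Suppose that $F\subseteq M_\gamma$ embeds into $M_{\gamma'}$, where $\gamma'\neq\gamma$. By Lavrentiev's theorem \cite[Theorem 3.9]{Kechris}, the embedding extends to some $g_\eta$. If $p_\xi\in F$ and $g_\eta(p_\xi)=p_\zeta$, then $\xi\neq\zeta$, and the choice of the points forces $\max\{\xi,\zeta\}\le\eta$. Thus $|F|<\mathfrak c$. Since $\mathfrak c$ has uncountable cofinality, the family is independent.
\end{proof}

Fix one of these two families and write it as $\{M_{k,n}:k,n\in\N\}$. For $A\subseteq\N$, define the set of \emph{blocks}
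\[
\B_A=\{(k,n,i):k,n,i\in\N\}\cup\{(k,n,0):k\in A,\ n\in\N\}.
\]
For a block $b=(k,n,i)$, put
\[
M_b=M_{k,n},\qquad
\nu_b=\begin{cases}\nu_n,&i\ge1,\\ \delta_o,&i=0,\end{cases}
\qquad Z_b=\supp\nu_b.
\]
Realize $2^\N$ as a subset of the horizontal axis of the plane, and fix an injection $h:\B_\N\to\N$. For $b\in\B_\N$ and $t\in Z_b$, choose a closed disc with centre $(t,2^{-h(b)})$ and radius at most $2^{-h(b)-2}$. As each $Z_b$ is finite, these discs can be taken pairwise disjoint. In each of them place a copy $M_{b,t}$ of $M_b$, with a fixed homeomorphism onto $M_b$. We define
\[
X_A=D\cup\bigcup\{M_{b,t}:b\in\B_A,\ t\in Z_b\}.
\]
The set $D$ is closed in $X_A$, and each $M_{b,t}$ is clopen. The map $\pi:X_A\to D$ which fixes $D$ and sends $M_{b,t}$ to $t$ is a continuous retraction. If the $M_{k,n}$ are continua, then $X_A$ is $\sigma$-compact. If they are subsets of the Cantor set, then $X_A$ is zero-dimensional by the countable sum theorem.

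\subsection{Construction of the isomorphisms}

Put $J_A=\{f\in C_p^*(X_A):f|_D=0\}$. The map $f\mapsto(f|_D,f-f\circ\pi)$ shows that
\begin{equation}\label{eq:split}
C_p^*(X_A)\cong C_p^*(D)\times J_A.
\end{equation}
For $f\in J_A$, let $f_{b,t}$ be the restriction of $f$ to $M_{b,t}$, viewed as a function on $M_b$. A uniformly bounded family of continuous functions $(f_{b,t})$ comes from an element of $J_A$ if and only if
\begin{equation}\label{eq:cont}
\norm{f_{b_j,t_j}}\to0\quad\text{whenever the $b_j$ are distinct and $t_j\in Z_{b_j}$ converge in $D$.}
\end{equation}
Indeed, \eqref{eq:cont} expresses continuity at the points of $D$. Consider the averages
\[
\bar f_b=\sum_{t\in Z_b}\nu_b(t)f_{b,t}\in C_p^*(M_b).
\]

\begin{lemma}\label{lem:averages}
If $f\in J_A$ and $\ep>0$, then $\norm{\bar f_b}>2\ep$ for only finitely many $b\in\B_A$.
\end{lemma}

\begin{proof}
We may assume that $\norm f\le1$. Suppose that $\norm{\bar f_{b_j}}>2\ep$ for distinct blocks $b_1,b_2,\ldots$, and put $W_j=\{t\in Z_{b_j}:\norm{f_{b_j,t}}>\ep\}$. Since $\norm{\bar f_{b_j}}\le\nu_{b_j}(W_j)+\ep$, we have $\nu_{b_j}(W_j)>\ep$. Lemma~\ref{lem:measures}(a) now gives a sequence violating \eqref{eq:cont}.
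\end{proof}

\begin{prop}\label{prop:iso}
For every $A\subseteq\N$, we have $C_p^*(X_A)\cong C_p^*(X_\emptyset)$.
\end{prop}

\begin{proof}
By \eqref{eq:split}, it is enough to find mutually inverse operators $T:J_A\to J_\emptyset$ and $U:J_\emptyset\to J_A$. Both will leave the components with $k\notin A$ unchanged. For $k\in A$ and $n\in\N$, abbreviate the block $(k,n,i)$ to $i$. For $i\ge1$ and $t\in Z_n$, put
\begin{align*}
(Tf)_{i,t}&=f_{i,t}-\bar f_i+\bar f_{i-1},\\
(Ug)_{i,t}&=g_{i,t}-\bar g_i+\bar g_{i+1},\qquad (Ug)_{0,o}=\bar g_1.
\end{align*}
All terms are continuous functions on the same space $M_{k,n}$, and the resulting families are uniformly bounded. They satisfy \eqref{eq:cont} by Lemma~\ref{lem:averages}. Hence $Tf\in J_\emptyset$ and $Ug\in J_A$. Each value of $Tf$ or $Ug$ is a fixed finite linear combination of values of $f$ or $g$, so $T$ and $U$ are operators.

Averaging the formulas gives $\overline{(Tf)}_i=\bar f_{i-1}$ for $i\ge1$ and $\overline{(Ug)}_i=\bar g_{i+1}$ for $i\ge0$. Therefore $(UTf)_{0,o}=\bar f_0=f_{0,o}$ and, for $i\ge1$,
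\begin{align*}
(UTf)_{i,t}&=(f_{i,t}-\bar f_i+\bar f_{i-1})-\bar f_{i-1}+\bar f_i=f_{i,t},\\
(TUg)_{i,t}&=(g_{i,t}-\bar g_i+\bar g_{i+1})-\bar g_{i+1}+\bar g_i=g_{i,t}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Isomorphisms built from weighted averages and differences are a familiar tool for countable compacta; see, for example, \cite{CHRS}. What matters here is the choice of the weights, for which \eqref{eq:miss} and Lemma~\ref{lem:averages} hold at the same time.
\end{remark}

\subsection{The obstruction for unbounded functions}

\begin{prop}\label{prop:noniso}
If $A\not\subseteq B$, then $C_p(X_A)$ is not a factor of $C_p(X_B\times\Sq)$.
\end{prop}

\begin{proof}
Put $Y=X_B\times\Sq$, and suppose that $T:C_p(X_A)\to C_p(Y)$ and $U:C_p(Y)\to C_p(X_A)$ are operators with $UT=\Id$. Fix $k\in A\setminus B$. For $n\in\N$, let
\[
L_n=M_{(k,n,0),o}\subseteq X_A,\qquad
Y_n=\bigcup\{M_{(k,n,i),t}\times\Sq:i\ge1,\ t\in Z_n\}\subseteq Y.
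\]
Since $k\notin B$, the set $Y\setminus Y_n$ is a union of countably many closed subsets $N_r$ of $Y$, each of which is a singleton or a copy of some $M_\gamma$ with $\gamma\ne(k,n)$.

We claim that $\supp U_{x_n}$ meets $Y_n$ for some $x_n\in L_n$. Suppose not. By \eqref{eq:diag}, for each $x\in L_n$ there is then $y\in Y\setminus Y_n$ with $U_x(y)T_y(x)\neq0$. Let $\sigma_j$ be the homeomorphisms given by Lemma~\ref{lem:pieces} for the restrictions of $T$ and $U$ to bounded functions. The closed sets $L_n\cap\sigma_j^{-1}(N_r)$ cover $L_n$, and each embeds into the corresponding $N_r$. As $L_n$ is a copy of $M_{k,n}$, this contradicts independence.

The points $x_n$ converge to $o$. By \ref{F:A}, some compact set $K\subseteq Y$ contains all the sets $\supp U_{x_n}$, and so it meets every $Y_n$. The image of $K$ under the map $(x,s)\mapsto\pi(x)$ is a compact subset of $D$ which meets every $Z_n$. This contradicts \eqref{eq:miss}.
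\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Carry out the construction with each of the two families from Lemma~\ref{lem:independent}. Proposition~\ref{prop:iso} gives (i). For (ii), we may assume that $A\not\subseteq B$. Since $C_p(Z)$ is a factor of $C_p(Z\times\Sq)$ for every $Z$, either of the two equivalences in (ii) would contradict Proposition~\ref{prop:noniso}.
\end{proof}

\section{The positive result for Polish spaces}\label{sec:polish}

This section is devoted to Theorem~\ref{thm:B}. For a space $Z$, put
\[
\E(Z)=\{g\in C_p(Z\times\Sq):g(\cdot,\infty)=0\}.
\]
Equivalently, $\E(Z)$ consists of the sequences of continuous functions on $Z$ which tend to zero uniformly on compact sets. Reindexing such sequences gives
\begin{equation}\label{eq:E}
C_p(Z\times\Sq)\cong C_p(Z)\times\E(Z)\cong\E(Z)\cong\E(Z)\times\E(Z).
\end{equation}
The last two isomorphisms preserve norms, if products carry the maximum norm.

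We write $E\prec_cF$ if there are operators $P:E\to F$ and $Q:F\to E$ with $QP=\Id$, $\norm P\le1$ and $\norm Q\le c$. We write $E\prec F$ if this holds for some $c<\infty$. The relation $\prec$ is transitive and respects finite products. If $Z'\subseteq Z$ is closed, then \ref{F:D}, applied to $(Z'\times\Sq)\cup(Z\times\{\infty\})$, shows that
\begin{equation}\label{eq:sub}
C_p(Z')\prec_1\E(Z')\prec_1\E(Z).
\end{equation}

\begin{thm}\label{thm:factor}
If $X$ and $Y$ are Polish and $C_p^*(X)$ is a factor of $C_p^*(Y)$, then $C_p(X)\prec\E(Y)$.
\end{thm}

We first replace the given operators by nearby ones which act on all continuous functions. They yield only approximate factorizations, but these can be used to reduce the constant of any exact local factorization to a fixed value. The uniform bound then allows us to glue infinitely many local factorizations.

\subsection{Truncation of operators}

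Estimates on the mass of $T_y$ related to the next lemma were used in \cite{BGP}.

\begin{lemma}\label{lem:trunc}
Let $X$ be Polish, let $T:C_p^*(X)\to C_p^*(Y)$ be an operator, and let $\ep>0$. There are a closed set $R\subseteq X\times Y$ and an operator $T':C_p(X)\to C_p(Y)$ such that:
\begin{enumerate}[(a)]
\item if $(x_j,y_j)\in R$ and $(y_j)$ converges in $Y$, then $(x_j)$ has a subsequence converging in $X$;
\item $|T_y|(\{x:(x,y)\notin R\})\le\ep$ for all $y\in Y$;
\item $\norm{T'}\le\norm T$, and $\norm{T'f-Tf}\le2\ep\norm f$ for all $f\in C_p^*(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\widehat X,d)$ be a metric compactification of $X$. The remainder $\widehat X\setminus X$ is the union of an at most countable family of nonempty compact sets $K_1,K_2,\ldots$. Put $K_m^r=\{x\in\widehat X:d(x,K_m)<r\}$.

For each $m$ and $z\in Y$ there are $r>0$ and an open neighbourhood $V$ of $z$ such that $|T_y|(K_m^r)\le2^{-m}\ep$ for all $y\in V$. Otherwise we find $y_j\to z$ with $|T_{y_j}|(K_m^{1/j})>2^{-m}\ep$. This contradicts \ref{F:P}, because $T_{y_j}\to T_z$ on bounded continuous functions and every compact subset of $X$ is at positive distance from $K_m$.

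Let $\Omega_m$ be the union of all the sets $K_m^r\times V$ obtained in this way. It is open and contains $K_m\times Y$. As the sets $K_m^r$ are nested, the section of $\Omega_m$ at any $y$ has $|T_y|$-measure at most $2^{-m}\ep$. Put $R=(\widehat X\times Y)\setminus\bigcup_m\Omega_m$. This set is closed in $\widehat X\times Y$ and contained in $X\times Y$, which gives (a). Summing over $m$ gives (b).

For $f\in C_p(X)$, extend the function $(x,y)\mapsto f(x)$ from $R$ to a function $\hat f$ on $\widehat X\times Y$ by the operator from \ref{F:D}. Define
\[
T'f(y)=\sum_{x\in X}T_y(x)\hat f(x,y)=T\bigl(\hat f(\cdot,y)|_X\bigr)(y).
\]
Since $\widehat X$ is compact, the map $y\mapsto\hat f(\cdot,y)$ is continuous in the supremum norm. As $\norm T<\infty$, the function $T'f$ is continuous. Clearly $T'$ is an operator. Finally, (c) follows from (b), because $\|\hat f\|\le\norm f$ and $\hat f(x,y)=f(x)$ on $R$.
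\end{proof}

\subsection{Local factorizations with a uniform bound}

Until the end of the proof of Theorem~\ref{thm:factor}, fix nonempty Polish spaces $X,Y$ and operators $T:C_p^*(X)\to C_p^*(Y)$ and $U:C_p^*(Y)\to C_p^*(X)$ with $UT=\Id$. We assume that $\norm T=1$, and put
\[
\beta=\norm U\ge1,\qquad\ep=\frac1{16\beta}.
\]
Lemma~\ref{lem:trunc} gives $R$ and $T'$ for the operator $T$. With the roles of $X$ and $Y$ exchanged, it gives $R'$ and $U'$ for the operator $U$. We regard $R'$, too, as a subset of $X\times Y$. For $H\subseteq X$, let $R[H]=\{y:(x,y)\in R\text{ for some }x\in H\}$, and define $R'[H]$ likewise. If $H$ is closed and $O\supseteq H$ is open, put
\[
Y(H,O)=\overline{R'[H]}\cap R[\overline O].
\]
By Lemma~\ref{lem:trunc}(a), this set is closed in $Y$. We call a closed set $H\subseteq X$ \emph{good} if $C_p(H)\prec\E(Y(H,O))$ for every open $O\supseteq H$. The empty set is good.

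\begin{lemma}\label{lem:cover}
The space $X$ is covered by countably many closed sets all of whose closed subsets are good.
\end{lemma}

\begin{proof}
Fix $x\in X$ and consider the sum \eqref{eq:diag}. By Lemma~\ref{lem:trunc}(b), the terms with $(x,y)\notin R'$ have total absolute value at most $\ep$. If $(x,y)\notin R$, then $|T_y(x)|\le\ep$, so such terms have total absolute value at most $\beta\ep$. Since $\ep+\beta\ep<1$, there is $y$ with $(x,y)\in R\cap R'$ and $U_x(y)T_y(x)\ne0$.

Let $\sigma_j$ be the homeomorphisms from Lemma~\ref{lem:pieces}. We have shown that the closed sets $F_j=\{x\in\operatorname{dom}\sigma_j:(x,\sigma_j(x))\in R\cap R'\}$ cover $X$. If $H\subseteq F_j$ is closed and $O\supseteq H$ is open, then $\sigma_j$ maps $H$ homeomorphically onto a closed subset of $Y(H,O)$. Hence $H$ is good by \eqref{eq:sub}.
\end{proof}

\begin{lemma}\label{lem:reset}
If $H$ is good and $O\supseteq H$ is open, then $C_p(H)\prec_{2\beta+1}\E(Y(H,O))$.
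\end{lemma}

\begin{proof}
Put $Z=Y(H,O)$, $N=\overline{R'[H]}$ and $N_0=\overline{N\setminus Z}$, so that $N=Z\cup N_0$. By \ref{F:D}, there are extension operators $e:C_p(H)\to C_p(X)$ and $v:C_p(Z)\to C_p(Y)$ of norm at most one with
\[
(ef)|_{X\setminus O}=0,\qquad\norm{(vg)|_{N_0}}\le\norm{g|_{Z\cap N_0}}.
\]
To obtain $v$, first extend $g|_{Z\cap N_0}$ to $N_0$, then paste the result with $g$, and finally extend from $N$ to $Y$. Define $P_0:C_p(H)\to C_p(Z)$ and $Q_0:C_p(Z)\to C_p(H)$ by
\[
P_0f=(T'ef)|_Z,\qquad Q_0g=(U'vg)|_H.
\]
Then $\norm{P_0}\le1$ and $\norm{Q_0}\le\beta$. We claim that $\Delta=\Id-Q_0P_0$ has norm at most $1/2$.

Let $\norm f\le1$, $w=Tef$ and $g=P_0f$. Then $|g-w|\le2\ep$ on $Z$. If $y\in N\setminus Z$, then $y\notin R[\overline O]$, so $|w(y)|\le\ep$ by Lemma~\ref{lem:trunc}(b). By continuity, $|w|\le\ep$ on $N_0$. It follows that $|g|\le3\ep$ on $Z\cap N_0$, and hence $|vg|\le3\ep$ on $N_0$. Thus $|vg-w|\le4\ep$ on $N$, while $|vg-w|\le2$ on all of $Y$. For $x\in H$ we have $|U_x|(Y\setminus N)\le\ep$ and $Uw(x)=f(x)$. Therefore
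\[
|\Delta f(x)|\le|U'vg(x)-Uvg(x)|+|U(vg-w)(x)|\le2\ep+4\beta\ep+2\ep\le\tfrac12,
\]
as claimed.

Since $H$ is good, there are operators $P,Q$ witnessing $C_p(H)\prec_c\E(Z)$ for some $c<\infty$. Choose $m\in\N$ with $2^{-m}c\le1$. Define operators between $C_p(H)$ and $C_p(Z)\times\E(Z)$ by
\[
P_1f=(P_0f,Pf),\qquad Q_1(g,g')=\sum_{j=0}^{m-1}\Delta^jQ_0g+\Delta^mQg'.
\]
Then $Q_1P_1=(\Id-\Delta^m)+\Delta^m=\Id$. Moreover, $\norm{P_1}\le1$ and $\norm{Q_1}\le2\beta+1$. It remains to apply \eqref{eq:E}.
\end{proof}

\subsection{Gluing the local factorizations}

Let $G$ be the union of all open sets $V\subseteq X$ such that every closed subset of $X$ contained in $V$ is good.

\begin{lemma}\label{lem:glue}
If $H\subseteq X$ is closed and $H\setminus G$ is good, then $H$ is good.
\end{lemma}

\begin{proof}
Fix an open set $O\supseteq H$. Put $F=H\setminus G$, $Z=Y(H,O)$ and $J=\{f\in C_p(H):f|_F=0\}$. By \ref{F:D}, $C_p(H)\prec C_p(F)\times J$. By the assumption and \eqref{eq:sub}, $C_p(F)\prec\E(Y(F,O))\prec\E(Z)$. In view of \eqref{eq:E}, it suffices to prove that $J\prec\E(Z)$. We may assume that $F\neq H$.

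For each $x\in H\setminus F$, choose an open ball $V_x\subseteq O$ centred at $x$ such that all closed subsets of $X$ contained in $V_x$ are good. If $F\neq\emptyset$, take its radius smaller than $d(x,F)/3$, so that $\diam V_x\le d(V_x,F)$. These balls and the set $X\setminus H$ form an open cover of $X\setminus F$. Take a countable open refinement $(O_i)$ which is locally finite in $X\setminus F$, and a partition of unity $(\varphi_i)$ on $X\setminus F$ with $\supp\varphi_i\subseteq O_i$. Discard the indices for which $O_i$ misses $H$. Each remaining $O_i$ lies in some $V_x$, and $\sum_i\varphi_i=1$ on $H\setminus F$. The sets $H_i=H\cap\supp\varphi_i$ are closed in $X$, disjoint from $F$, and good. Local finiteness and the bound on diameters give the following property.
\begin{itemize}
\item[$(*)$] If the indices $i_j$ are distinct and $x_j\in\overline{O_{i_j}}$ converge to $x\in X$, then $x\in F$ and $\sup\{d(x',x):x'\in O_{i_j}\}\to0$.
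\end{itemize}

Put $Z_i=Y(H_i,O_i)\subseteq Z$. By Lemma~\ref{lem:reset}, there are operators $P_i,Q_i$ witnessing $C_p(H_i)\prec_{2\beta+1}\E(Z_i)$. Choose pairwise disjoint infinite sets $N_i\subseteq\N$, and index the sequences in $\E(Z_i)$ by $N_i$ instead of $\N$. The set
\[
W=(Z\times\{\infty\})\cup\bigcup_i(Z_i\times N_i)
\]
is closed in $Z\times\Sq$. Hence $E=\{g\in C_p(W):g(\cdot,\infty)=0\}$ satisfies $E\prec_1\E(Z)$ by \ref{F:D}. For $g\in E$, let $g_i\in\E(Z_i)$ be its restriction to $Z_i\times N_i$. For $f\in J$ and $g\in E$, define functions $Pf$ on $W$ and $Qg$ on $H$ by
\[
Pf(\cdot,\infty)=0,\qquad(Pf)|_{Z_i\times N_i}=P_i(f|_{H_i}),\qquad Qg=\sum_i\varphi_i\cdot Q_ig_i.
\]
Here the $i$th summand is extended by zero outside $H_i$. We check that both functions are continuous.

For $Pf$, we need to show that $Pf(y_j,n_j)\to0$ whenever $(y_j,n_j)\in Z_{i_j}\times N_{i_j}$ converge to a point $(y,\infty)$. By passing to subsequences, it is enough to treat two cases. If $i_j$ is constant, the assertion holds because $P_i(f|_{H_i})\in\E(Z_i)$. If the $i_j$ are distinct, choose $x_j\in\overline{O_{i_j}}$ with $(x_j,y_j)\in R$. By Lemma~\ref{lem:trunc}(a), we may assume that $(x_j)$ converges to some $x\in X$. Then $(*)$ gives $f(x)=0$ and
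\[
|Pf(y_j,n_j)|\le\norm{f|_{H_{i_j}}}\to0.
\]

On $H\setminus F$, the function $Qg$ is a locally finite sum of continuous functions, and on $F$ it vanishes. Suppose that $x_j\in H\setminus F$ converge to $x\in F$ and that $|Qg(x_j)|>(2\beta+1)\eta$ for some $\eta>0$ and all $j$. Then there are indices $i_j$ with $x_j\in H_{i_j}$ and $\norm{g_{i_j}}>\eta$. Each $H_i$ is closed and misses $x$, so we may assume that the $i_j$ are distinct. Pick $(y_j,n_j)\in Z_{i_j}\times N_{i_j}$ with $|g(y_j,n_j)|>\eta$, and note that $n_j\to\infty$. Since $y_j\in\overline{R'[H_{i_j}]}$, there are $(x_j',y_j')\in R'$ with $x_j'\in H_{i_j}$ and $d(y_j,y_j')<1/j$. By $(*)$, $x_j'\to x$. By Lemma~\ref{lem:trunc}(a) for $R'$, a subsequence of $(y_j')$, and hence of $(y_j)$, converges to some $y\in Z$. This contradicts the continuity of $g$ at $(y,\infty)$.

Thus $P:J\to E$ and $Q:E\to J$ are well defined. They are operators, since only finitely many $\varphi_i$ are nonzero at any point. Finally, $\norm P\le1$, $\norm Q\le2\beta+1$ and $QPf=\sum_i\varphi_if=f$.
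\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
We show that $G=X$. Otherwise, apply the Baire category theorem to the closed set $X\setminus G$ and the cover from Lemma~\ref{lem:cover}. We get an open set $V\subseteq X$ such that $V\setminus G$ is nonempty and lies in one member of this cover. If $H\subseteq V$ is closed in $X$, then $H\setminus G$ is good, and so $H$ is good by Lemma~\ref{lem:glue}. Hence $V\subseteq G$, a contradiction.

Lemma~\ref{lem:glue} now shows that $X$ itself is good. Therefore $C_p(X)\prec\E(Y(X,X))\prec\E(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (i) follows from Theorem~\ref{thm:factor} and \eqref{eq:E}.

For (ii), let $P$ and $Q$ witness $C_p(X)\prec\E(Y)$. The space $\E(Y)$ is complemented in $C_p(Y\times\Sq)$, so by \ref{F:A} both $P$ and $Q$ are continuous for uniform convergence on compact sets. Applying them term by term, we see that $\E(X)$ is a factor of the space of sequences in $\E(Y)$ which tend to zero uniformly on compact subsets of $Y\times\Sq$. The latter space consists of the families $(g_{m,n})_{m,n\in\N}$ of continuous functions on $Y$ which tend to zero uniformly on compact sets as $m+n\to\infty$. A bijection between $\N^2$ and $\N$ identifies it with $\E(Y)$.

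Thus $\E(X)$ is a factor of $\E(Y)$, and by symmetry $\E(Y)$ is a factor of $\E(X)$. We finish by Pe{\l}czy\'nski's decomposition method. Writing $\E(Y)\cong\E(X)\times E'$ and using \eqref{eq:E}, we obtain
\[
\E(Y)\cong\E(X)\times\E(X)\times E'\cong\E(X)\times\E(Y).
\]
In the same way, $\E(X)\cong\E(X)\times\E(Y)$. Hence $C_p(X\times\Sq)\cong\E(X)\cong\E(Y)\cong C_p(Y\times\Sq)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:problems}

The closed copy of the rationals in the spaces $X_A$ cannot be avoided in Borel examples. By the Hurewicz theorem \cite[Theorem 21.18]{Kechris}, a Borel subset of a Polish space which contains no closed copy of the rationals is itself Polish. By \cite{BGP}, so is every separable metrizable space $\ell^*$-equivalent to it. Theorem~\ref{thm:B} then rules out the second half of Theorem~\ref{thm:A}(ii).

Our proof of Theorem~\ref{thm:B} uses the factor $\Sq$ to accommodate infinitely many local factorizations over the same part of $Y$. We do not know whether this factor can be removed.

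\begin{question}
Are $\ell^*$-equivalent Polish spaces always $\ell$-equivalent? Is this true at least for locally compact Polish spaces?
\end{question}

Our zero-dimensional examples are not Borel. Indeed, the members of an independent family are uncountable, and an uncountable Borel set contains a copy of every zero-dimensional separable metrizable space. The following case therefore requires another idea.

\begin{question}
Are $\ell^*$-equivalent Borel subsets of the Cantor set always $\ell$-equivalent?
\end{question}

\end{document}
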